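# Kähler foliations with pseudo-effective transverse canonical bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Claudon and Touzet proved a splitting theorem for homologically orientable Kähler foliations with quasi-negative transverse Ricci curvature. We determine the transverse structure assuming only that the transverse canonical bundle is pseudo-effective. Besides their Hermitian symmetric factor, two further pieces occur in the leaf closures: a weight one variation of Hodge structure and a space of translations. The Claudon–Touzet splitting follows whenever the transverse canonical bundle is big. In the whole pseudo-effective range the leaf closures have constant dimension, which answers their question on semi-negative Ricci curvature.

## 1. Introduction

Throughout, $X$ is a compact connected smooth manifold and $\mathcal F$ is a regular foliation with a transverse Kähler structure $(J,g,\omega)$ of complex codimension $n$. We assume that $\mathcal F$ is *homologically orientable*, that is, $H^{2n}(X/\mathcal F)\ne0$. We write $\Gamma=\pi_1(X)$ and $\widetilde{\mathcal F}$ for the lift of $\mathcal F$ to the universal cover $\widetilde X$. Molino's Lie algebra of transverse Killing fields, whose orbits describe the leaf closures, is denoted by $\mathfrak g$.

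### Previous results

Suppose that $\operatorname{Ric}\omega$ is quasi-negative: semi-negative everywhere and negative definite somewhere. Touzet [To1] proved that $\mathfrak g$ is then semisimple. Claudon and Touzet [CT, Theorems A–C] proved that $\widetilde X/\widetilde{\mathcal F}$ is a Kähler product $\mathscr H\times\mathscr K$. Here $\mathscr H$ is Hermitian symmetric of non-compact type and accounts for the leaf closures, while $\Gamma$ acts discretely on the orbifold $\mathscr K$. These are foliated versions of theorems of Nadel [Na] and Frankel [Fr]. There is a related splitting for negative Einstein manifolds in [BL].

Without strict negativity, there are results for holomorphic foliations on compact Kähler manifolds in codimension one [To2], and in codimension two when $c_1(T\mathcal F)=0$ [To1, Théorème 1.4]. Claudon and Touzet ask whether the dimension of the leaf closures can vary when $\operatorname{Ric}\omega\le0$ [CT, §1.6(3)]. To my knowledge, [CT] is the strongest result in arbitrary codimension, and this question has remained open.

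### New results

We say that the transverse canonical bundle is **pseudo-effective** if there is a function $\varphi:X\to[-\infty,\infty)$, constant on leaves and quasi-plurisubharmonic on transversals, such that
$$R:=-\operatorname{Ric}\omega+i\partial\bar\partial\varphi\ \ge 0$$
as a current. No condition is imposed on the singularities of $\varphi$. The bundle is **big** if one can arrange $R\ge\varepsilon\omega$ for some $\varepsilon>0$.

**Theorem 1.** *Assume that the transverse canonical bundle is pseudo-effective.*

1. *All leaf closures of $\mathcal F$ have the same dimension. They form a regular foliation $\overline{\mathcal F}$.*
2. *The leaves of $\widetilde{\mathcal F}$ are closed, and $M=\widetilde X/\widetilde{\mathcal F}$ is a complete Kähler orbifold.*
3. *There is a decomposition, on which $\Gamma$ acts diagonally,*
$$M=\mathfrak v\times\mathscr H\times\mathscr K,\qquad \omega=\sigma+\omega_{\mathscr H}+\omega_{\mathscr K},\qquad J=I\oplus J_{\mathscr H}\oplus J_{\mathscr K}.$$
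*Here $(\mathfrak v,\sigma)$ is a symplectic vector space, $\mathscr H$ is Hermitian symmetric of non-compact type, and $\mathscr K$ is a complete Kähler orbifold. The map $I$ is holomorphic from $\mathscr H\times\mathscr K$ to the Siegel space of $\sigma$-compatible complex structures on $\mathfrak v$.*
4. *There are a biholomorphism $\mathscr K\cong\mathbb C^m\times\mathscr K'$ and a real space $\mathfrak t$ of Killing translations with $\mathfrak t+J\mathfrak t=\mathbb C^m$, on which $\Gamma$ acts orthogonally. The leaves of the foliation induced by $\overline{\mathcal F}$ on $M$ are the sets $\mathfrak v\times\mathscr H\times(\text{a }\mathfrak t\text{-orbit})$.*
5. *The nilradical of $\mathfrak g$ is abelian, and $\mathfrak g\cong(\mathfrak s\oplus\mathfrak c)\ltimes\mathfrak v$. Here $\mathfrak s=\mathfrak{isom}(\mathscr H)$, and $\mathfrak c$ is the Lie algebra of a compact group and acts on $\mathscr H\times\mathscr K$ through $\mathfrak t$.*

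**Corollary 2.** *Assume in addition that the absolutely continuous part of $R$ is positive definite on a set of positive measure. This holds if the transverse canonical bundle is big, and also if $\operatorname{Ric}\omega$ is quasi-negative. Then:*

- *$\mathfrak g=\mathfrak s$, and $M=\mathscr H\times\mathscr K$ is a Kähler product for the given metric.*
- *The factors define orthogonal, parallel, transversely holomorphic foliations $\overline{\mathcal F}$ and $\mathcal G$ with $\overline{\mathcal F}\cap\mathcal G=\mathcal F$.*
- *$\Gamma$ acts minimally on $\mathscr H$, and through a discrete cocompact group on $\mathscr K$.*
- *$X/\overline{\mathcal F}$ is a compact Kähler orbifold whose canonical bundle has the same positivity property.*

**Corollary 3.** *If $\operatorname{Ric}\omega\le0$, the leaf closures have constant dimension and the splitting in Theorem 1(4) can be chosen isometric. Moreover, there is a transversely holomorphic orbifold submersion $X\to Y$ onto a compact Kähler orbifold whose fibre through $x$ is the smallest closed, saturated, transversely analytic set containing $x$.*

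**Corollary 4.** *Theorem 1 applies to every regular holomorphic, transversely Kähler foliation on a compact Kähler manifold for which the line bundle $\det N^*\mathcal F$ is pseudo-effective in the usual sense.*

Section 9 shows that both new pieces occur and that neither hypothesis can be removed from Theorem 1.

The use of leafwise constant harmonic maps comes from [CT], following [Fr]. We do not use the structure theorems of [CT] or their Monge–Ampère equation. Positivity enters through a variant of Demailly's integrability theorem [De]. The idea of combining that theorem with Hodge theory comes from [LPT, §5]. The main new step is the analysis of the radical of $\mathfrak g$ in Sections 5–7.

## 2. Preliminaries

Functions, tensors and vector fields are basic unless otherwise stated, and local computations take place on a transversal. *Equivariant* means smooth, basic, defined on $\widetilde X$ and $\Gamma$-equivariant. A *Killing field* preserves both $g$ and $J$.

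A *module* is a finite-dimensional real representation of $\Gamma$. It is *orthogonal* if it has an invariant scalar product. An equivariant map to an orthogonal module is bounded.

### 2.1. Integration

By Masa's theorem [Ma], homological orientability provides a bundle-like metric with minimal leaves. Fix one, and let $\chi$ be its leafwise volume form, twisted by the orientation sheaf if necessary. Rummler's formula gives $\eta\wedge d\chi=0$ for every basic $(2n-1)$-form $\eta$ on $X$. Hence
$$\int_X d\eta\wedge\chi=0. \tag{1}$$
This also holds if $\eta$ has distribution coefficients. We omit $\chi$ from integrals from now on. For this metric, the tension field of a basic map is its transverse tension field.

### 2.2. The Molino algebra

We use the following facts from [Mo, Chapters 4–5 and Appendix D].

The local fields whose flows lie in the closure of the holonomy pseudogroup form a locally constant sheaf of Killing fields. Its sections on $\widetilde X$ form the finite-dimensional Lie algebra $\mathfrak g$. The leaf closures partition $X$, and $\mathfrak g(x)$ is the tangent space of the leaf closure modulo $\mathcal F$.

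The same theory applies to the complete foliation $\widetilde{\mathcal F}$. If its sheaf vanishes, its leaves are closed and its leaf space is a complete Riemannian orbifold.

Let $\overline\Gamma$ be the closure of the image of $\Gamma$ in $\operatorname{Aut}\mathfrak g$. On a small transversal, the flow $\phi_t$ of $u\in\mathfrak g$ is a limit of holonomy maps. Each of these is a holonomy map of $\widetilde{\mathcal F}$ followed by a deck transformation. Hence $(\phi_t)_*=e^{-t\operatorname{ad}u}$ lies in $\overline\Gamma$, and every equivariant map or form $\Phi$ with values in a $\overline\Gamma$-space satisfies
$$\phi_t^*\Phi=e^{-t\operatorname{ad}u}\cdot\Phi .\qquad\text{In the linear case, }\ L_u\Phi=-\operatorname{ad}u\cdot\Phi. \tag{2}$$
In particular, submodules of $\mathfrak g$ are ideals.

Let $\mathfrak n$ be the nilradical of $\mathfrak g$. Let $\mathfrak s=\mathfrak g/\mathfrak r$ be the largest semisimple quotient without compact factors. Derivations send the solvable radical into $\mathfrak n$. Therefore
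$$\mathfrak g/\mathfrak n=\mathfrak s\oplus\mathfrak r/\mathfrak n$$
is reductive, and $\operatorname{Aut}\mathfrak g$ acts on its centre through a finite group. Since $\mathfrak r/\mathfrak n$ is the sum of this centre and a compact semisimple algebra, *the module $\mathfrak r/\mathfrak n$ is orthogonal*.

### 2.3. Harmonic metrics

Let $\mathscr H$ be the symmetric space of Cartan decompositions $\mathfrak s=\mathfrak k_s\oplus\mathfrak p_s$, indexed by $s\in\mathscr H$. It is a totally geodesic submanifold of the space of scalar products on $\mathfrak s$.

**Lemma 5.** *Let $Z$ be either $\mathscr H$ or the space of scalar products on a simple submodule of $\mathfrak g$. There is a basic equivariant harmonic map $\widetilde X\to Z$.*

*Proof.* The formula $|u(x)|^2+|\nabla u(x)|^2$ defines an equivariant family of scalar products on $\mathfrak g$, hence on its subquotients. After nearest-point projection in the case of $\mathscr H$, we obtain a basic equivariant map $f_0:\widetilde X\to Z$.

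The representation is reductive, by simplicity or by (2). So a $\Gamma$-equivariant harmonic map exists [Co, La], though it is not yet known to be basic. The harmonic map flow $f_t$ starting at $f_0$ stays at bounded distance from that map, and therefore subconverges to a harmonic map.

The maps $f_t$ remain basic by [CT, §5]. Here is a short proof. Take foliated coordinates $(x,y)$, with $x$ along the leaves. The Laplacian is the transverse Laplacian plus terms $P_j\circ\partial_{x_j}$ with $P_j$ of order at most one. The $yy$-block of the inverse metric does not depend on $x$. Differentiating the flow equation in $x$, we find that $w=df_t|_{\mathcal F}$ satisfies
$$|(\nabla_t-\Delta)w|\le C(|w|+|\nabla w|)$$
on $X\times[0,t_0]$. Thus $(\partial_t-\Delta)|w|^2\le C'|w|^2$, and $w=0$ by the maximum principle. ∎

Regard such a map as a metric $H$ on a flat bundle. Write $d=\nabla+\Theta$, with $\nabla$ metric and $\Theta$ symmetric, and decompose $\Theta=\theta+\bar\theta$ into types. The Siu–Sampson identity [Sa], integrated using (1), gives
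$$d_\nabla\theta=0,\qquad[\theta(y),\theta(z)]=0\quad\text{for all }y,z. \tag{3}$$

Write $d_\nabla=\partial+\bar\partial$, $D'=\partial+\bar\theta$ and $D''=\bar\partial+\theta$. On all associated tensor bundles, the Kähler identities give $\Delta_d=2\Delta_{D'}=2\Delta_{D''}$ [Si, §2]. Together with (1) and the basic Hodge decomposition [EK], this has two consequences.

First, $\theta$ annihilates every constant $\Gamma$-invariant tensor. Second, every closed equivariant $1$-form is $h+df$, with $h$ and $f$ equivariant and $D'h=D''h=0$. For the decomposition $h=h'+h''$ into types, these equations imply
$$\theta\wedge h'=0,\qquad dh'=\bar\theta\wedge h'-\theta\wedge h''. \tag{4}$$

## 3. The symmetric space

This section needs no positivity assumption. It replaces the rigidity theorems used in [CT, §6] by a direct argument.

**Proposition 6.** *The space $\mathscr H$ is Hermitian symmetric, and there is an equivariant holomorphic submersion $\Psi:\widetilde X\to\mathscr H$.*

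*Proof.* Take $\Psi$ from Lemma 5. Fix $x$, and write $\mathfrak k\oplus\mathfrak p$ for the Cartan decomposition $\Psi(x)$. Up to a constant, $\Theta_x$ is $d\Psi_x$, with values in $\mathfrak p$. By (2), it maps $[\mathfrak g,\mathfrak g](x)$ onto $\mathfrak p$. So $\Psi$ is a submersion. Its image is open and $\Gamma$-invariant, hence is all of $\mathscr H$.

For $u,w\in\mathfrak g$ we have
$$\theta([u,w])=d\theta(u,w)-(L_u\theta)(w)+(L_w\theta)(u).$$
By (2) and $d\theta=[\Theta\wedge\theta]$, the right side is a sum of commutators $[\,\cdot\,,\theta(z)]$. The values of $\theta$ commute, so
$$\operatorname{tr}\big(\theta([u,w])\,\theta(y)\big)=0\quad\text{for all }y.$$

Let $W\subset\mathfrak p_{\mathbb C}$ be the image of $\theta_x$, and let $W_0$ be the complex span of $\theta_x([\mathfrak g,\mathfrak g])$. For the Killing form, we have shown that $W_0\subset W\subset W_0^\perp$. Also $W_0+\overline{W_0}=\mathfrak p_{\mathbb C}$. Counting dimensions gives $W=W^\perp$ and $\mathfrak p_{\mathbb C}=W\oplus\overline W$.

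Finally, $\langle[\mathfrak k,W],W\rangle=\langle\mathfrak k,[W,W]\rangle=0$, so $W$ is $\mathfrak k$-invariant. It therefore defines an invariant orthogonal complex structure on $\mathscr H$ for which $d\Psi_x$ is complex linear. There are finitely many such structures, so this one does not depend on $x$. ∎

## 4. An invariant singular volume form

From now on the transverse canonical bundle is pseudo-effective. Put $\nu=e^\varphi\omega^n$. This form is bounded and almost everywhere positive. In transverse holomorphic coordinates it equals $e^\psi\lambda$, where $\psi$ is plurisubharmonic and $\lambda$ is Lebesgue measure.

Call a smooth local $(1,0)$-field $\xi$ *admissible* if, in some holomorphic coordinates, $\xi=\sum\xi^j\partial_j$ with
$$\bar\xi(\xi^j)=0\ \text{ for all }j,\qquad \bar\xi\Big(\sum_j\partial_j\xi^j\Big)=0.$$

**Lemma 7** (compare [De]). *Let $Q$ be a basic tensor on $X$ which is locally of the form $\sum_a\xi_a\otimes\bar\xi_a$ with all $\xi_a$ admissible. Then $L_{\xi_a}\nu=d\,\iota_{\xi_a}\nu=0$ for each $a$.*

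*Proof.* Let $\xi$ be admissible, and let $\kappa\ge0$ be a test function on the transversal. Suppose first that $\psi$ is smooth, and put $\delta=\xi\psi+\sum\partial_j\xi^j$. Then $\bar\xi\delta=\sum\psi_{j\bar k}\xi^j\overline{\xi^k}\ge0$. Integration by parts gives
$$\int(\xi\kappa)\,\nu=-\int\kappa\delta\,\nu,\qquad\int(\xi\bar\xi\kappa)\,\nu=\int\kappa\,(\bar\xi\delta+|\delta|^2)\,\nu .$$
By Cauchy–Schwarz,
$$\int(\xi\bar\xi\kappa)\,\nu\ge0,\qquad\Big|\int(\xi\kappa)\,\nu\Big|^2\le\int\kappa\,\nu\cdot\int(\xi\bar\xi\kappa)\,\nu. \tag{5}$$
Local mollification and dominated convergence extend (5) to every plurisubharmonic $\psi$.

Admissibility gives $\sum_a\xi_a\bar\xi_a\kappa=\sum Q^{j\bar k}\kappa_{j\bar k}$. Hence the distribution $\kappa\mapsto\sum_a\int(\xi_a\bar\xi_a\kappa)\,\nu$ is, up to sign, the globally defined exact basic current $d\bar\partial(\iota_Q\nu)$. It is a positive measure by (5), and it has total mass zero by (1). So each of its non-negative summands vanishes. The second inequality in (5) now gives $\int(\xi_a\kappa)\,\nu=0$. ∎

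## 5. Modules of Killing fields

Let $\mathfrak a$ be a module of Killing fields on $\widetilde X$. For $v\in\mathfrak a_{\mathbb C}$, let $\xi_v$ be the $(1,0)$-part of $v$, which is a holomorphic field. We consider two cases:

- **(O)** $\mathfrak a$ is orthogonal. It need not lie in $\mathfrak g$.
- **(N)** $\mathfrak a$ is a simple, non-orthogonal submodule of $\mathfrak n$.

Every simple submodule $\mathfrak a$ of $\mathfrak n$ is central in $\mathfrak n$, because $[\mathfrak n,\mathfrak a]$ is a proper submodule of $\mathfrak a$. In particular it is abelian, and so $\sigma(v,w)=\omega(v,w)$ is constant for $v,w\in\mathfrak a$.

**Proposition 8.** *In both cases, $L_{\xi_v}\nu=0$ for all $v\in\mathfrak a$.*

*In case (O), there is a closed, complex linear, equivariant $1$-form $\eta$ with values in $\mathfrak a+J\mathfrak a$ such that $\eta(y)=y$ for every field $y\in\mathfrak a+J\mathfrak a$. Consequently the non-zero fields in $\mathfrak a+J\mathfrak a$ vanish nowhere, and $\mathfrak a$ is abelian if it is a Lie algebra.*

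*In case (N), $\sigma$ is non-degenerate and $\mathfrak a(x)$ is $J$-invariant for every $x$.*

*Proof.* **Step 1: a metric that is constant along $\mathfrak a+J\mathfrak a$.**

In case (O), let $H$ be a constant invariant scalar product, so that $\theta=0$.

In case (N), take $H$ from Lemma 5. By (2), every equivariant form with values in a tensor space of $\mathfrak a$ is invariant under each $v\in\mathfrak a$. Thus $\Theta(v)=0$, and $\theta(v)$ is purely imaginary. It commutes with $\theta$ by (3), hence also with $\bar\theta$. From $L_v\theta=0$ we get
$$d(\theta(v))=-\iota_vd\theta=[\Theta,\theta(v)]=0.$$
So the $H$-symmetric endomorphism $\Theta(Jv)=2i\theta(v)$ is constant. Then $v\mapsto\operatorname{tr}\Theta(Jv)^2$ is an invariant semi-positive quadratic form on $\mathfrak a$. It vanishes, because $\mathfrak a$ is simple and not orthogonal.

In both cases we therefore have
$$\theta(v)=\theta(Jv)=0\qquad(v\in\mathfrak a), \tag{6}$$
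and $H$ is constant along $\mathfrak a+J\mathfrak a$.

Apply Gram–Schmidt for $H$ to a fixed basis $(v_a)$ of $\mathfrak a$. This gives a frame $e_a=\sum c_{ab}v_b$ whose coefficients are killed by all $\xi_v$ and $\bar\xi_v$. The fields $\xi_a=\sum c_{ab}\xi_{v_b}$ are admissible, and $\sum\xi_a\otimes\bar\xi_a$ descends to $X$. Applying Lemma 7 and inverting $(c_{ab})$, we get $L_{\xi_v}\nu=0$ for all $v$.

**Step 2: averaging.**

Define a closed equivariant $\mathfrak a^*$-valued form by $\alpha(y)(w)=\omega(y,w)$. Write $\alpha=h+df$ as in §2.3. On $\mathfrak a_{\mathbb C}$, consider the two families of bilinear forms
$$A_0(v,w)=\omega(\xi_v,w),\qquad A(v,w)=h(\xi_v)(w).$$
They satisfy $A_0(v,\bar v)=i|\xi_v|^2$ and $(A_0-A)(v,w)=\xi_v(f(w))$.

Let $P=\sum P^{ab}v_a\otimes v_b$ be equivariant and constant along $\mathfrak a+J\mathfrak a$. The field $\zeta=\sum P^{ab}f(v_b)\,\xi_{v_a}$ descends to $X$. By Step 1, $d\,\iota_\zeta\nu=\langle A_0-A,P\rangle\,\nu$. Hence
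$$\int_X\langle A_0-A,P\rangle\,\nu=0. \tag{7}$$

We shall use the following consequence.

> (∗) Let $E_x\subset\mathfrak a_{\mathbb C}$ be an equivariant family of subspaces, constant along $\mathfrak a+J\mathfrak a$, with $A(E,\cdot)=0$. Then $\xi_e(x)=0$ for all $x$ and all $e\in E_x$.

To see this, take $P=\sum e_j\otimes\bar e_j$, where $(e_j)$ is an $H$-unitary basis of $E_x$. Then (7) gives $\int\sum|\xi_{e_j}|^2\,\nu=0$.

**Step 3: case (O).**

By (4), $h'$ is closed, hence holomorphic. So $A$ is holomorphic, and $|A|^2$ is a transversely plurisubharmonic function on $X$. By the maximum principle $|A|^2$ is constant, and therefore $A$ is constant.

Apply (∗) to the left kernel of $A$. It shows that $\xi_v\mapsto h'(\xi_v)$ is an injective map of unitary modules
$$\mathfrak a+J\mathfrak a\ \cong\ \{\xi_v:v\in\mathfrak a_{\mathbb C}\}\longrightarrow\mathfrak a_{\mathbb C}^*.$$
Composing $h'$ with an equivariant left inverse gives $\eta$. If $\mathfrak a$ is a Lie algebra, then $[v,w]=\eta([v,w])=-d\eta(v,w)=0$.

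**Step 4: case (N).**

For $v\in\mathfrak a$ we have $vf=0$, so $h(v)=\sigma(v,\cdot)$. Hence
$$A_0=\tfrac12(\sigma+ig),\qquad A=\tfrac12(\sigma+iB)$$
for a family $B$ of real bilinear forms. Put $a_v=h'(v)=A(v,\cdot)$. Contract (4) with $v$, using (6) and $L_vh'=0$. This gives
$$\theta a_v=0,\qquad da_v=\bar\theta a_v-\theta\,\overline{a_v}=(\bar\theta-\theta)\,\sigma(v,\cdot). \tag{8}$$
By (6) and (8), $B$ is constant along $\mathfrak a+J\mathfrak a$. In (7), take for $P$ the $H$-dual of the skew part of $B$. This shows that $B$ is symmetric. Taking $P=H^{-1}$ shows that $B\not\equiv0$.

Suppose that $\sigma=0$. Then $B$ is constant by (8), and non-degenerate by simplicity. So the $a_v$ span $\mathfrak a^*_{\mathbb C}$, and (8) forces $\theta=0$. This is impossible because $\mathfrak a$ is not orthogonal. Thus $\sigma\neq0$, and $\sigma$ is non-degenerate by simplicity.

By §2.3, $\theta$ annihilates $\sigma$. Hence $\theta$ takes values in $\mathfrak{sp}(\sigma)_{\mathbb C}$ and commutes with the identification $v\mapsto\sigma(v,\cdot)$. Write $B(v,w)=\sigma(v,Cw)$. Since $B$ is symmetric, $C\in\mathfrak{sp}(\sigma)$, and $a_v$ corresponds to $\frac12(1-iC)v$. Equations (8) become
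$$\theta C=-i\theta,\qquad dC=2i(\bar\theta-\theta).$$
Taking $\sigma$-adjoints in the first equation gives $C\theta=i\theta$. So $\theta$ and $\bar\theta$ anticommute with $C$, and $d(C^2)=0$.

Thus $C^2+1$ is an endomorphism of the simple module $\mathfrak a$. It kills the image of $\theta\not\equiv0$, so $C^2=-1$. Now apply (∗) to $E=\{v+iCv: v\in\mathfrak a\}=\ker(1-iC)$. We obtain $(C_xv)(x)=Jv(x)$, so $\mathfrak a(x)$ is $J$-invariant. ∎

## 6. The radical

Let $\mathfrak v$ be the sum of all submodules $\mathfrak a\subset\mathfrak n$ such that $\mathfrak a(x)$ is $J$-invariant for every $x$.

**Proposition 9.** *The algebra $\mathfrak n$ is abelian, and its non-zero elements vanish nowhere. Moreover $\mathfrak g/\mathfrak v=\mathfrak s\oplus\mathfrak c$, as a Lie algebra and as a module, where $\mathfrak c=\mathfrak r/\mathfrak v$ is orthogonal.*

*Proof.* Every simple submodule $\mathfrak a\subset\mathfrak n$ has a closed equivariant $\mathfrak a$-valued form $\beta_{\mathfrak a}$ with $\beta_{\mathfrak a}(v)=v$ for $v\in\mathfrak a$. In case (O), project $\eta$ onto $\mathfrak a$. In case (N), define it by $\sigma(\beta_{\mathfrak a}(y),w)=\omega(y,w)$.

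For $u\in\mathfrak n$, equation (2) gives $d(\beta_{\mathfrak a}(u))=L_u\beta_{\mathfrak a}=0$. So $\beta_{\mathfrak a}$ induces a module retraction $\mathfrak n\to\mathfrak a$. Every simple submodule is thus a direct summand, and $\mathfrak n$ is a sum of simple submodules. These are central in $\mathfrak n$, so $\mathfrak n$ is abelian. The common kernel of the retractions contains no simple submodule, so it is zero. It contains every element of $\mathfrak n$ that vanishes somewhere. This proves the first assertion.

It follows that the constant form $\sigma=\omega|_{\mathfrak v}$ is non-degenerate. Define a closed equivariant $\mathfrak v$-valued form $\beta$ by
$$\sigma(\beta(y),w)=\omega(y,w)\qquad(w\in\mathfrak v). \tag{9}$$
It is the orthogonal projection onto $\mathfrak v(x)\cong\mathfrak v$.

Let $\mathfrak n_0$ be the $\omega$-orthogonal complement of $\mathfrak v$ in $\mathfrak n$. By Proposition 8, the module $\mathfrak n_0$ is orthogonal. By the definition of $\mathfrak v$, we have $\mathfrak n_0\cap J\mathfrak n_0=0$. So the form attached to $\mathfrak n_0$ by Proposition 8 can be written $\eta=\eta_1+J\eta_2$, with $\eta_1$ and $\eta_2$ valued in $\mathfrak n_0$. By (2), $\eta|_{\mathfrak v}$ is constant. After subtracting $\eta|_{\mathfrak v}\circ\beta$, we may assume that $\eta$ vanishes on $\mathfrak v$. Then
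$$\eta_2|_{\mathfrak n}=0,\qquad\eta_1(v)=\eta_2(Jv)=v\quad(v\in\mathfrak n_0).$$

We claim that $\mathfrak n_0$ is central in $\mathfrak g$. The non-compact simple factors of a Levi subalgebra act on it by skew-symmetric maps, hence trivially. Now let $u\in\mathfrak r$ and $v\in\mathfrak n_0$. By (2), $d(\eta_2(u))=-[u,\eta_2]$, so
$$(Jv)\big(\eta_2(u)\big)=-[u,v].$$
The function $\eta_2(u)$ is bounded, because $\eta_2$ defines an equivariant map to the orthogonal module $\operatorname{Hom}(\mathfrak r/\mathfrak n,\mathfrak n_0)$. The field $Jv$ has bounded length, so its horizontal lift to $\widetilde X$ is complete. A bounded function cannot have a non-zero constant derivative along a complete flow. Hence $[u,v]=0$, which proves the claim.

By (2) again, $\eta_1(u)$ is now constant for every $u\in\mathfrak g$. Since $\eta_1$ is closed, it kills $[\mathfrak g,\mathfrak g]$. It therefore gives an isomorphism $\mathfrak g/\mathfrak v\cong\mathfrak n_0\oplus\mathfrak g/\mathfrak n$ of Lie algebras and of modules. We conclude by §2.2. ∎

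## 7. The isotropy

Write $\beta=db$ on $\widetilde X$. The orbits of $\mathfrak v$ and the level sets of $b$ form orthogonal, $J$-invariant foliations, both preserved by $\mathfrak g$. So a transversal is locally a product $\mathfrak v\times N$, with $N$ Kähler and
$$\omega=\sigma+\omega_N,\qquad J=I\oplus J_N. \tag{10}$$
Here $I$ is an equivariant, $\mathfrak v$-invariant map to the Siegel space $\mathfrak S$ of $(\mathfrak v,\sigma)$. It is holomorphic, because the $(-i)$-eigenspace of $I$ is the kernel of the holomorphic bundle map $v\mapsto\xi_v(x)$.

Each $u\in\mathfrak g$ is the sum of a field on $\mathfrak v$ and a Killing field $\hat u$ on $N$. Intrinsically, $\hat u$ is the orthogonal projection of $u$ onto $\ker\beta$. The map $u\mapsto\hat u$ is an equivariant Lie algebra homomorphism, and it factors through $\mathfrak g/\mathfrak v=\mathfrak s\oplus\mathfrak c$. By (10),
$$L_{\hat u}\omega=0,\qquad L_{\hat u}J=dI(\hat u)\oplus0. \tag{11}$$

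Put $F_s=\Psi^{-1}(s)$. By (2), $\hat u$ is tangent to $F_s$ for $u\in\mathfrak k_s\oplus\mathfrak c$. We give $\mathfrak k_s$ the negative of the Killing form of $\mathfrak s$, and $\mathfrak c$ an invariant scalar product.

**Lemma 10.** *If $u\in\mathfrak k_s\oplus\mathfrak c$, then $dI(\hat u)=0$ on $F_s$.*

*Proof.* By (2), $dI(\hat u)=u^\sharp\circ I$, where $u^\sharp$ is the holomorphic Killing field on $\mathfrak S$ induced by $-\operatorname{ad}u|_{\mathfrak v}$. Put
$$\delta(x)=\sum_a|u_a^\sharp(I(x))|^2,$$
where $(u_a)$ is an orthonormal basis of $\mathfrak k_{\Psi(x)}\oplus\mathfrak c$. This function descends to $X$, so it has a maximum at some point $x_0$.

On the fibre of $\Psi$ through $x_0$, we can keep the basis $(u_a)$ fixed. The Siegel space has non-positive bisectional curvature, and its holomorphic sectional curvature is bounded above by a negative constant. By Bochner's formula, each $|u_a^\sharp|^2$ is plurisubharmonic on $\mathfrak S$, and its Levi form in the direction $u_a^\sharp$ is at least $c\,|u_a^\sharp|^4$ for some $c>0$.

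Since $I$ is holomorphic, the Levi form of $\delta$ on this fibre, in the direction $\hat u_a(x_0)$, is at least $c\,|u_a^\sharp(I(x_0))|^4$. At a maximum it is non-positive. Hence $\delta(x_0)=0$, and $\delta\equiv0$. ∎

By (11), $\mathfrak t:=\hat{\mathfrak c}$ is an orthogonal module and a Lie algebra of Killing fields. By Proposition 8 it is abelian, and there is a closed holomorphic form $\eta_{\mathfrak t}$ restricting to the identity on $\mathfrak t+J\mathfrak t$.

**Lemma 11.** *If $u\in\mathfrak k_s$, then $\hat u=0$ on $F_s$.*

*Proof.* Choose locally a smooth orthonormal frame $u_a(s)$ of $\mathfrak k_s$. Let $\xi_a(x)$ be the $(1,0)$-part at $x$ of the field $\widehat{u_a(\Psi(x))}$. By Lemma 10 and (11), $\xi_a$ is tangent to the fibres of $\Psi$ and holomorphic along them. It is therefore admissible in coordinates adapted to $\Psi$. The tensor $\sum\xi_a\otimes\bar\xi_a$ descends to $X$, so Lemma 7 gives $L_{\xi_a}\nu=0$.

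Since $\mathfrak s$ is semisimple, its symplectic action $u\mapsto\hat u$ has a unique $\mathfrak s$-equivariant moment map $\mu:\widetilde X\to\mathfrak s^*$, with $d\mu^u=\iota_{\hat u}\omega$. By uniqueness, $\mu$ is $\Gamma$-equivariant. So $\zeta=\sum\mu^{u_a}\xi_a$ descends to $X$. The frame $u_a$ is constant along the fibres of $\Psi$, and therefore
$$0=\int_X d\,\iota_\zeta\nu=\int_X\sum_a\omega(\hat u_a,\xi_a)\,\nu=-\frac i2\int_X\sum_a|\hat u_a|^2\,\nu .\qquad∎$$

## 8. Proofs of the main results

### Proof of Theorem 1

By Lemma 11,
$$\mathfrak g(x)=\mathfrak v(x)+\hat{\mathfrak p}_{\Psi(x)}(x)+\mathfrak t(x). \tag{12}$$
Apply $\beta$, $d\Psi$ and $\eta_{\mathfrak t}$ in that order. This shows that the sum is direct, of dimension $\dim\mathfrak v+\dim\mathscr H+\dim\mathfrak t$, and that these three forms have no common kernel on $\mathfrak g(x)$. In particular, part 1 holds.

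A local section of the Molino sheaf of $\widetilde{\mathcal F}$ is the restriction of an element of $\mathfrak g$, and it kills every smooth basic map on $\widetilde X$. It kills $b$, $\Psi$ and a primitive of $\eta_{\mathfrak t}$, so it is zero. By §2.2, this proves part 2.

Killing fields on a complete orbifold are complete. The flows of $\mathfrak v$ translate $b$. Hence (10) globalises to $M=\mathfrak v\times N$, where $N=b^{-1}(0)$ is complete.

Fix $o\in\mathscr H$ and put $\mathscr K=N\cap\Psi^{-1}(o)$. The map $(p,y)\mapsto\exp(\hat p)\,y$ is a diffeomorphism $\mathfrak p_o\times\mathscr K\to N$, since it covers the exponential diffeomorphism $\mathfrak p_o\to\mathscr H$. By Lemma 11, $\hat{\mathfrak s}$ spans an involutive distribution of rank $\dim\mathscr H$. So $N=\mathscr H\times\mathscr K$, and the orbits of $\hat{\mathfrak s}$ are the slices $\mathscr H\times\{y\}$.

At a point $x\in N$, the algebra $\mathfrak k_{\Psi(x)}$ acts on $T_xN$ by skew-Hermitian maps. It acts trivially on $\ker d\Psi$, and without non-zero fixed vectors on $\hat{\mathfrak s}(x)\cong\mathfrak p_{\Psi(x)}$. These two subspaces are therefore orthogonal and $J$-invariant. Thus $\omega_N$ has no mixed term. Being closed, it is a sum of forms pulled back from the two factors.

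The complex structure is also a product, because $\Psi$ is holomorphic and $J_N$ is $\hat{\mathfrak s}$-invariant. The metric on $\mathscr H$ is $\mathfrak s$-invariant. All three distributions on $M$ are $\Gamma$-invariant. This proves part 3.

The fields in $\mathfrak t$ commute with $\hat{\mathfrak s}$ and are tangent to the fibres of $\Psi$, so they come from $\mathscr K$. The holomorphic fields in $\mathfrak t+J\mathfrak t\cong\mathbb C^m$ commute and have bounded length. They therefore define an action of $\mathbb C^m$ on $\mathscr K$. A primitive of $\eta_{\mathfrak t}$ is a holomorphic map $\mathscr K\to\mathbb C^m$ which intertwines this action with translations. Let $\mathscr K'$ be its zero fibre. Together with (12), this gives part 4.

The elements of $\mathfrak g$ tangent to $\{b=0\}$ form a subalgebra complementary to $\mathfrak v$. By (2), the invariant scalar product on $\mathfrak c$ is ad-invariant. So Proposition 9 gives part 5. ∎

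### Proof of Corollary 2

Suppose that $\mathfrak v$ or $\mathfrak t$ is non-zero. Proposition 8 then gives a nowhere vanishing holomorphic field $\xi$ on $\widetilde X$ with $L_\xi\nu=0$. In coordinates where $\xi=\partial/\partial z_1$, the real density $e^\psi$ does not depend on $z_1$. So the absolutely continuous part of $R=i\partial\bar\partial\psi$ is degenerate almost everywhere, contrary to the hypothesis.

Thus $\mathfrak v=\mathfrak t=0$. Then $\hat u=u$ for all $u$, so $\mathfrak c=0$ and $\mathfrak g=\mathfrak s$. Theorem 1 gives the Kähler product and the two foliations.

The closure $G$ of the image of $\Gamma$ in $\operatorname{Isom}M$ has Lie algebra $\mathfrak g$, and it acts properly and cocompactly. Hence $\Gamma$ is minimal on $\mathscr H$, and the discrete group $G/G^0$ acts properly and cocompactly on $M/G^0=\mathscr K$. The quotient is $X/\overline{\mathcal F}$.

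Finally, $\varphi$ is upper semicontinuous, and every leaf in a leaf closure is dense in it. So $\varphi$ is constant on leaf closures and descends to $X/\overline{\mathcal F}$. The current $-\operatorname{Ric}\omega_{\mathscr K}+i\partial\bar\partial\varphi$ is the $\mathscr K$-block of $R$, and it inherits the positivity of $R$. ∎

### Proof of Corollary 3

Theorem 1 applies with $\varphi=0$. Let $(t_a)$ be an orthonormal basis of $\mathfrak t$. Bochner's formula for the function $\sum|t_a|^2$ on $X$ gives
$$\int_X\sum_a\big(|\nabla t_a|^2-\operatorname{Ric}(t_a,t_a)\big)\,\omega^n=0.$$
So the fields in $\mathfrak t$ are parallel. We may then take $\eta_{\mathfrak t}$ to be the orthogonal projection, which makes the splitting of $\mathscr K$ isometric.

The parallel distribution $\mathfrak t+J\mathfrak t$ defines a transversely Kähler foliation $\mathcal F_1\supset\mathcal F$ with semi-negative Ricci curvature. Denote its codimension by $n_1$ and its Kähler form by $\omega_1$. It is homologically orientable: if $\omega_1^{n_1}$ were exact in the basic complex, then $\omega_1^{n_1}\wedge\omega^{n-n_1}$ would be too, contradicting (1).

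Repeat this construction. The codimension drops as long as $\mathfrak t\ne0$, so we reach a foliation $\mathcal F_k$ with $\mathfrak t=0$. By Theorem 1, its leaf closures are the fibres of a transversely holomorphic submersion onto the compact Kähler orbifold $Y=\mathscr K_k/\Gamma$. (The action is discrete as in the previous proof.)

A closed $\mathcal F$-saturated set is invariant under the flows of $\mathfrak t$. If it is transversely analytic, analytic continuation shows that it is also invariant under those of $J\mathfrak t$. It is therefore $\mathcal F_1$-saturated. By induction it is $\mathcal F_k$-saturated, and so it is a union of fibres of $X\to Y$. ∎

### Proof of Corollary 4

Let $\omega_X$ be a Kähler form on $X$. Since $\int_X\omega^n\wedge\omega_X^{\dim X-n}>0$, the foliation is homologically orientable.

By hypothesis there is a quasi-plurisubharmonic function $\varphi$ on $X$ with $-\operatorname{Ric}\omega+i\partial\bar\partial\varphi\ge0$. We must show that it is constant on leaves. On each leaf it is plurisubharmonic or identically $-\infty$. On a leaf closure it attains its maximum, and it is constant on the leaf through a maximum point. That leaf is dense in the closure. By upper semicontinuity, $\varphi$ is constant on the whole closure. ∎

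## 9. Sharpness

**The space $\mathfrak t$ occurs.** Take a linear foliation on a complex torus whose leaf closures are real hypersurfaces.

**The period map $I$ can be non-constant, even when $\operatorname{Ric}\omega\le0$.** We use a classical Kuga fibre variety. The group $L=\mathrm{SL}_2(\mathbb R)\ltimes M_2(\mathbb R)$ acts properly and transitively on $M=\mathbb C^2\times\mathbb H$ by
$$(z,\tau)\mapsto\Big(\frac z{c\tau+d},\frac{a\tau+b}{c\tau+d}\Big),\qquad(z,\tau)\mapsto(z+p+q\tau,\tau)\quad(p,q\in\mathbb R^2).$$
It preserves the Kähler form
$$\omega=i\partial\bar\partial\Big(\frac{|\operatorname{Im}z|^2}{\operatorname{Im}\tau}-\log\operatorname{Im}\tau\Big).$$
The volume density is a constant multiple of $(\operatorname{Im}\tau)^{-4}$. Hence $\operatorname{Ric}\omega=4i\partial\bar\partial\log\operatorname{Im}\tau\le0$.

Let $\mathcal O$ be an order in a totally indefinite quaternion division algebra over a real quadratic field. Let $\Lambda$ be a torsion-free subgroup of finite index in its group of norm one units. Then $\Lambda\ltimes\mathcal O$ is a torsion-free cocompact lattice in $L\times L$ with dense projections.

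The first projection defines a holomorphic, transversely Kähler foliation on the compact Kähler manifold $(M\times M)/(\Lambda\ltimes\mathcal O)$. Here $\mathfrak g=\mathfrak{sl}_2(\mathbb R)\ltimes\mathbb R^4$, $\mathfrak v=\mathbb R^4$ and $\mathscr H=\mathbb H$, and $I$ varies with $\tau$. So the decomposition in Theorem 1(3) is not isometric in general.

**Neither hypothesis can be dropped.** The Riccati foliations of [CT, §1.6(3)] are homologically orientable, and their leaf closures have varying dimension. The Oeljeklaus–Toma examples of [CT, §1.6(4)] have $\operatorname{Ric}\omega<0$ but are not homologically orientable. For them $M=\mathbb H^s$ contains no entire curve, which would force $\mathfrak v=\mathfrak t=0$. Their leaf closures are nevertheless not transversely complex.
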